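# A short proof that every Cantor set lies on a Sobolev sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hajłasz and Zhou proved that every Cantor set in $\mathbb R^{n+1}$, $n\ge2$, lies on a $W^{1,n}$-embedded $n$-sphere that is smooth away from the Cantor set. We give a short proof that uses no trees, tubular neighbourhoods or gluing. The sphere is the image of a radial graph under a limit of diffeomorphisms of space. The proof also allows the singular set, and the values of the embedding on it, to be prescribed in advance.

## 1. Introduction

Throughout, $n\ge 2$, $m=n+1$, and $S=\mathbb S^n$ is the unit sphere of $\mathbb R^m$. "Smooth" means $C^\infty$, and an embedding is a homeomorphism onto its image.

**Theorem 1** (Hajłasz–Zhou [4, Theorem 1.1]). *For every Cantor set $C\subset\mathbb R^{n+1}$ there is an embedding $f:S\to\mathbb R^{n+1}$ such that*

- (a) $f\in W^{1,n}(S,\mathbb R^{n+1})$;
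- (b) $C\subset f(S)$;
- (c) $f^{-1}(C)$ *is a Cantor set of Hausdorff dimension zero;*
- (d) $f$ *is a smooth diffeomorphism of $S\setminus f^{-1}(C)$ onto its image.*

### Previous work

Without the Sobolev condition, spheres through Cantor sets come from the "feelers" construction of Antoine [2] and Alexander [1]. See [3, Statement 2.10] for a piecewise linear extension theorem of this kind and its history.

The only proof of Theorem 1 that I know is the original one, which makes the feelers quantitative. It builds an infinite binary tree of smooth arcs, subject to distance and angle conditions. It then constructs low-energy tentacles in framed tubular neighbourhoods of the arcs. Finally it reroutes the arcs and glues the tentacles along isometric annuli, keeping each generation away from the rest of the tree.

### What is new

We give a simpler proof, which also yields a stronger statement.

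For a compact set $E\subset S$, an *$\varepsilon$-cutoff* is a smooth function $\varphi:S\to[0,1]$ that equals $1$ near $E$, is supported in the $\varepsilon$-neighbourhood of $E$, and satisfies
$$\int_{\operatorname{supp}\varphi}\bigl(1+|\nabla\varphi|^n\bigr)<\varepsilon .$$
Call a nonempty compact set $E\subset S$ *small* if it has Hausdorff dimension zero and has an $\varepsilon$-cutoff for every $\varepsilon>0$. (These are the nonempty compact sets of zero $n$-capacity, see [5, Chapter 2], but we do not use this.)

**Theorem 2.** *Let $E\subset S$ be small. Every continuous injection $g:E\to\mathbb R^m$ extends to an embedding $f:S\to\mathbb R^m$ of class $W^{1,n}$ whose restriction to $S\setminus E$ is a smooth embedding.*

**Theorem 2 implies Theorem 1.** Take a small Cantor set $E$ (Lemma 3) and a homeomorphism $g:E\to C$. The extension $f$ is injective, so $f^{-1}(C)=E$, and (a)–(d) follow. ∎

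In particular, one set $E$ serves for all $C$, whereas in [4] it is constructed from $C$. I have not found Theorem 2 in the literature.

The embedding is given by the formula
$$f(x)=H\bigl(u(x)\,x\bigr).$$
The map $H$ is a limit of diffeomorphisms of $\mathbb R^m$. It equals $g$ on $E$, and it is still a diffeomorphism near the radii leading to $E$, endpoints excluded. The positive function $u$ is a sum of cutoffs, so its radial graph climbs to $E$ along these radii.

This separates the topology from the analysis. Constructing $H$ requires no derivative estimates. Constructing $u$ requires no control of self-intersections, because a radial graph has none.

The ingredients are classical. Limits of ambient homeomorphisms that carry tame sets onto wild ones were studied by Keldysh [7] and, for zero-dimensional sets in $\mathbb R^3$, by Sandrakova [9]. Logarithmic cutoffs are also the analytic input in [4]. Finite-energy extension of scalar functions from sets of zero capacity goes back to Wallin [10]. We use no result from these papers.

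## 2. Preliminaries

Besides elementary facts, we use one textbook theorem of dimension theory. The proof in [4] invokes the same fact for Cantor sets.

**Non-separation** [6, Theorem IV 4 and its Corollary 1]. *If $U\subset\mathbb R^m$ is open and connected, and $X$ is compact with topological dimension at most $m-2$, then $U\setminus X$ is connected.*

The set $U\setminus X$ is also dense in $U$, since $X$ contains no ball.

**Lemma 3.** *There is a small Cantor set in $S$.*

*Proof.* We first show that a finite set $P\subset S$ has $\varepsilon$-cutoffs. Let $d$ be the geodesic distance to $P$. Fix a smooth $\chi:\mathbb R\to[0,1]$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. For large $L$, the function $\varphi=\chi\bigl(L^{-1}\log(1/d)\bigr)$, extended by $1$ on $P$, is smooth. It equals $1$ where $d\le e^{-2L}$ and $0$ where $d\ge e^{-L}$. With $c$ independent of $L$,
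$$\int_{\operatorname{supp}\varphi}\bigl(1+|\nabla\varphi|^n\bigr)\le ce^{-nL}+\frac{c}{L^n}\int_{e^{-2L}}^{e^{-L}}\frac{dr}{r}=ce^{-nL}+cL^{1-n}\longrightarrow0 .$$

Now let $E_0$ be a closed spherical cap. Given a union $E_{j-1}$ of $2^{j-1}$ disjoint closed caps, choose two points in the interior of each. Take a $(1/j)$-cutoff $\varphi_j$ for these $2^j$ points, supported in $E_{j-1}$. Let $E_j$ be a union of disjoint closed caps about these points, of radius less than $2^{-j^2}$, so small that $\varphi_j=1$ near $E_j$.

Then $E=\bigcap_jE_j$ is a Cantor set. It has Hausdorff dimension zero because $2^j2^{-sj^2}\to0$ for every $s>0$. Given $\varepsilon>0$, for large $j$ the set $E_{j-1}$ lies in the $\varepsilon$-neighbourhood of $E$, and $\varphi_j$ is an $\varepsilon$-cutoff for $E$. ∎

For an open set $\Omega\subset\mathbb R^m$, let $G(\Omega)$ be the group of smooth diffeomorphisms of $\mathbb R^m$ that equal the identity outside a compact subset of $\Omega$. The next lemma is a variant of the homogeneity lemma [8, §4].

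**Lemma 4.** *Let $\Omega$ be open and connected, and let $K\subset\Omega$ be compact with Hausdorff dimension zero. For every continuous $\gamma:K\to\overline\Omega$ and every $\delta>0$, there is $h\in G(\Omega)$ with $|h-\gamma|<\delta$ on $K$.*

*Proof.* If $\psi\in C_c^\infty(\Omega)$ equals $1$ on a ball containing $a$ and $b$, then the flow of the vector field $\psi(y)(b-a)$ carries $a$ to $b$. So the orbits of $G(\Omega)$ in $\Omega$ are open, and by connectedness there is only one orbit.

This proves the lemma for finite $K$. Move the points one at a time, each time deleting from $\Omega$ the current positions of the others. The deletion changes neither the connectedness nor the closure of $\Omega$.

For general $K$, the coordinate projections of $K$ have length zero. Hence almost every translate of a cubical grid has walls that miss $K$. Take such a grid so fine that each of the finitely many open cubes $Q$ meeting $K$ lies in $\Omega$ and satisfies $\operatorname{diam}\gamma(K\cap Q)<\delta/2$. Choose $a_Q\in K\cap Q$. By the finite case, there is $h'\in G(\Omega)$ with $|h'(a_Q)-\gamma(a_Q)|<\delta/2$ for all $Q$.

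Let $\psi_Q\in C_c^\infty(Q)$ equal $1$ on the convex hull of the compact set $K\cap Q$. The flow $\sigma_t\in G(\Omega)$ of $\sum_Q\psi_Q(y)(a_Q-y)$ satisfies
$$\sigma_t(y)=a_Q+e^{-t}(y-a_Q)\qquad(y\in K\cap Q,\ t\ge0).$$
So $h=h'\circ\sigma_t$ works for large $t$. ∎

## 3. Proof of Theorem 2

Put $C=g(E)$. Since $E$ has Hausdorff dimension zero, it is totally disconnected, and so is its homeomorphic image $C$. Adding a constant to $g$, we may assume that $C$ misses the closed unit ball. For $I\subset[0,1]$ and $A\subset S$, write $IA=\{tx:t\in I,\ x\in A\}$.

### Step 1. The map $H$

**Claim.** *There are a continuous map $H:\mathbb R^m\to\mathbb R^m$ and an open set $W\supset[0,1)E$ such that $H=g$ on $E$ and $H$ maps $W$ diffeomorphically onto $\mathbb R^m\setminus C$.*

Let $N_0=\mathbb R^m$, and for $k\ge1$ let $N_k$ be the open $(1/k)$-neighbourhood of $C$. By compactness, $N_k$ has finitely many components. Their largest diameter $d_k$ tends to $0$. Indeed, $C$ splits into finitely many disjoint compact pieces of arbitrarily small diameter, and for large $k$ these pieces have disjoint $(1/k)$-neighbourhoods.

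The compact sets
$$X_k=C\cup[0,1-2^{-k}]E$$
increase with $k$ and miss $E$. Each is the disjoint union of a zero-dimensional compact set and a cone over such a set. So each has topological dimension at most $1\le m-2$.

*Construction.* We construct diffeomorphisms $H_0=\mathrm{id}$ and $H_{k+1}=h_k\circ H_k$ of $\mathbb R^m$ such that:

1. For every $x\in E$, the points $H_k(x)$ and $g(x)$ lie in the same component of $N_k$.
2. The diffeomorphism $h_k$ is the identity on $H_k(X_k)$ and outside $N_k$, and it maps each component of $N_k$ onto itself.

Condition (1) is trivial for $k=0$. Assume it for $k$. For each component $U$ of $N_k$, apply Lemma 4 with
$$\Omega=U\setminus H_k(X_k),\qquad K=U\cap H_k(E),\qquad \gamma=g\circ H_k^{-1},\qquad\delta=\frac1{k+1}.$$
The hypotheses hold for the following reasons.

- By non-separation, $\Omega$ is connected and dense in $U$. By (1), $\gamma(K)\subset U\subset\overline\Omega$.
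- The set $K$ is compact, because the components of $N_k$ form a disjoint open cover of $H_k(E)$. It has Hausdorff dimension zero because $H_k$ is smooth. It lies in $\Omega$ because $E\cap X_k=\emptyset$.

Let $h_k$ be the composition of the resulting diffeomorphisms, which have disjoint supports. Then (2) holds. For $x\in E$, the point $H_{k+1}(x)$ lies in the open ball of radius $1/(k+1)$ about $g(x)$. This ball is contained in $N_{k+1}$, so (1) holds for $k+1$.

*The limit.* By (2), for $j\ge k$ the map $H_j\circ H_k^{-1}$ is the identity outside $N_k$ and preserves each component of $N_k$. Thus $|H_j-H_k|\le d_k$, and $H_k$ converges uniformly to a continuous map $H$. By (1), $H=g$ on $E$.

On the open set $W_k=H_k^{-1}(\mathbb R^m\setminus\overline{N_k})$ we have $H_j=H_k$ for all $j\ge k$. Hence $W_k\subset W_{k+1}$, and $H$ maps $W_k$ diffeomorphically onto $\mathbb R^m\setminus\overline{N_k}$. Therefore $H$ maps $W=\bigcup_kW_k$ diffeomorphically onto $\mathbb R^m\setminus C$.

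Finally, (2) gives $H_j=H_k$ on $X_k$ for all $j\ge k$. In particular, every $H_k$ is the identity on $C$. Let $y\in[0,1)E$, and choose $k$ with $y\in X_k$. Since $y\notin C$, we have $H_k(y)\notin C$. For large $j$, the point $H_j(y)=H_k(y)$ thus lies outside $\overline{N_j}$, so $y\in W_j$. This proves the Claim.

### Step 2. The function $u$

Since $0\in W$, there is $t_0\in(0,1)$ with $t_0S\subset W$. Fix $t_0<t_1<t_2<\cdots$ with $t_k\to1$. We set
$$u_0\equiv t_0,\qquad u_k=u_{k-1}+(t_k-t_{k-1})\varphi_k,\qquad f_k(x)=H\bigl(u_k(x)x\bigr),$$
where $\varphi_k$ is an $\varepsilon_k$-cutoff for $E$. Thus $t_0\le u_k\le t_k$ on $S$, and $u_k=t_k$ on $E$.

We choose $\varepsilon_k\in(0,1/k)$ successively so that
$$u_k(x)x\in W\ \text{ for all }x\in S,\qquad\|f_k-f_{k-1}\|_{W^{1,n}}\le2^{-k}.\tag{3}$$
The first condition holds for $k=0$, and it makes $f_k$ smooth.

Suppose $u_{k-1}$ has been chosen. The compact set $[0,t_k]E$ lies in $W$. So $E$ has a compact neighbourhood $A$ in $S$ with $[0,t_k]A\subset W$. For small $\varepsilon_k$ we have $\operatorname{supp}\varphi_k\subset A$. Since $u_k=u_{k-1}$ outside $\operatorname{supp}\varphi_k$, the first condition in (3) follows.

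Both $H$ and $DH$ are bounded on the compact set $[0,t_k]A$. Also $|\nabla u_k|\le|\nabla u_{k-1}|+|\nabla\varphi_k|$, and $f_k=f_{k-1}$ outside $\operatorname{supp}\varphi_k$. The chain rule therefore gives
$$\|f_k-f_{k-1}\|_{W^{1,n}}^n\le M\int_{\operatorname{supp}\varphi_k}\bigl(1+|\nabla\varphi_k|^n\bigr)\le M\varepsilon_k .$$
Here $M$ depends on $n$, $H$, $A$, $t_k$ and $u_{k-1}$, but not on $\varepsilon_k$ or $\varphi_k$. Taking $\varepsilon_k$ small enough gives the second condition in (3).

### Step 3. Conclusion

Since $\sum_k(t_k-t_{k-1})<\infty$, the functions $u_k$ converge uniformly to a continuous function $u:S\to[t_0,1]$, and $u=1$ on $E$. Hence
$$f(x)=H\bigl(u(x)x\bigr)$$
is continuous and equals $g$ on $E$. The maps $f_k$ converge to $f$ pointwise, and by (3) they form a Cauchy sequence in $W^{1,n}$. So $f\in W^{1,n}$.

Because $\varepsilon_k\to0$, each point of $S\setminus E$ has a neighbourhood on which $u=u_k$ for all large $k$. Thus $x\mapsto u(x)x$ maps $S\setminus E$ smoothly into $W$. This map is a smooth embedding, since it has the smooth left inverse $y\mapsto y/|y|$. By the Claim, $f$ restricts to a smooth embedding of $S\setminus E$ into $\mathbb R^m\setminus C$.

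Since $f$ also maps $E$ bijectively onto $C$, it is injective on $S$. A continuous injection of the compact space $S$ into $\mathbb R^m$ is an embedding. This proves Theorem 2, and with it Theorem 1. ∎
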